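\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{{\cal I}}
\newcommand{\D}{{\cal D}}
\newcommand{\Lc}{{\cal L}}
\newcommand{\Oc}{{\cal O}}
\newcommand{\e}{{\rm e}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\dv}{{\rm div}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\sq}{\hfill$\square$\medskip}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The Sharp Ehrenfest Time for the Herman-Kluk Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a subquadratic Hamiltonian on $T^*(\R^d)$ whose linearized flow grows at most like $\e^{\delta|t|}$. We prove that the Herman-Kluk expansion with $N$ corrections approximates the quantum propagator in operator norm with error $O((\hbar\e^{3\delta|t|})^{N+1})$ on the whole interval $|t|\le\frac1{3\delta}|\log\hbar|$. The known range was $|t|\le\frac{1-\varepsilon}{4\delta}|\log\hbar|$. The new estimate is optimal: for a time independent Schr\"odinger operator we prove a matching lower bound for every $N$. In particular the expansion does not in general reach the time $\frac1{2\delta}|\log\hbar|$ of the Egorov theorem. For uniformly hyperbolic flows, on the other hand, we show that it holds for arbitrarily long logarithmic times.
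\end{abstract}

\section{Introduction and Results}

We study, for small $\hbar>0$ and large $t$, the propagator $U(t)$ in $L^2(\R^d)$ of the Schr\"odinger equation
\begin{equation}
i\hbar\,\partial_t\psi(t)=\hat H^\hbar(t)\psi(t),\qquad \psi(t)=U(t)\psi(0).
\end{equation}
Here $\hat H^\hbar(t)$ is the $\hbar$-Weyl quantization of a real symbol $H^\hbar(t,X)$, $X=(x,\xi)\in\R^{2d}$. We work in the setting of Robert \cite{Ro}.

\begin{definition}
$\Oc_m$ is the space of smooth functions whose derivatives of order $\ge m$ are all bounded.
\end{definition}

We assume that $H^\hbar\asymp\sum_{j\ge0}\hbar^jH_j$ is subquadratic, uniformly in time. This means that $H_j(t,\cdot)$ is bounded in $\Oc_{(2-j)_+}$ for $t\in\R$, and that for each $N\ge1$ the symbol $\hbar^{-N-1}(H^\hbar-\sum_{j\le N}\hbar^jH_j)$ is bounded in $\Oc_0$ for $t\in\R$, $\hbar\in]0,1]$. All $X$-derivatives are continuous in $(t,X)$. As is well known, the propagator then exists, is unitary and preserves ${\cal S}(\R^d)$.

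Write $H=H_0$, and $H''$ for its Hessian in $X$. Let $z_t=(q_t,p_t)=\phi^t(z)$ be the trajectory of $H$ issued from $z=(q,p)$. Its stability matrix and its action are
$$
F_t(z)=\partial_z\phi^t(z)=\begin{pmatrix}A_t&B_t\\C_t&D_t\end{pmatrix},\qquad
S(t,z)=\int_0^t\bigl(p_s\cdot\dot q_s-H(s,z_s)\bigr)ds .
$$
We fix $K\geq 1$ and $\delta>0$ such that
\begin{equation}\label{growth}
\|F_t(z)F_s(z)^{-1}\|\le K\e^{\delta|t-s|},\qquad s,t\in\R,\ z\in\R^{2d}.
\end{equation}
This is not a restriction: (\ref{growth}) holds with $K=1$ as soon as $\delta\ge\sup\|H''\|$, and this supremum is the stability parameter of \cite{Ro}. The Herman-Kluk phase is
$$
\Phi(t,z;x,y)=S(t,z)+p_t\cdot(x-q_t)-p\cdot(y-q)+\frac i2\bigl(|x-q_t|^2+|y-q|^2\bigr),
$$
and $\I_t(a)$ denotes the operator with Schwartz kernel
$$
2^{d/2}(2\pi\hbar)^{-3d/2}\int_{\R^{2d}}\e^{\frac i\hbar\Phi(t,z;x,y)}a(z)\,dz .
$$
The leading amplitude, with the square root continued from $a_0(0,z)=1$, is
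\begin{equation}\label{a0}
a_0(t,z)={\det}^{1/2}M_t\;\exp\Bigl(-i\int_0^tH_1(s,z_s)ds\Bigr),\qquad
M_t=\tfrac12\bigl(A_t+D_t+i(C_t-B_t)\bigr).
\end{equation}
The corrections $a_j$, $j\ge1$, solve the transport equations (\ref{transport}) below. Up to the normalizing factor $2^{d/2}$ they are those of \cite{SR,Ro} (Remark \ref{unique}). We put
$$U^{(N)}(t)=\I_t\Bigl(\sum_{0\le j\le N}\hbar^ja_j(t,\cdot)\Bigr).$$

\begin{theorem}\label{main}
For every $j\geq0$ we have $|a_j(t,z)|\le C_j\e^{3j\delta|t|}|a_0(t,z)|$ on $\R\times\R^{2d}$. For every $N\ge0$ there is a constant $C_N$ such that
\begin{equation}\label{upper}
\|U(t)-U^{(N)}(t)\|\le C_N\bigl(\hbar\,\e^{3\delta|t|}\bigr)^{N+1},\qquad \hbar\in]0,1],\quad |t|\le\frac1{3\delta}|\log\hbar| .
\end{equation}
The constants depend only on $d$, $K$, $\delta$ and the symbol bounds above.
\end{theorem}

The formula goes back to Herman and Kluk \cite{HK}, and Kay \cite{Ka} derived its corrections formally; see \cite{LL} for a survey. Swart and Rousse \cite{SR} gave a rigorous justification, on a logarithmic time scale with an unspecified constant. The closest result to ours is Robert's \cite[Theorem 1.4]{Ro}. There $a_j/a_0$ is bounded by $C_j\e^{4j\delta|t|}$, and the error is $O(\hbar^{\varepsilon(N+1)})$ for $|t|\le\frac{1-\varepsilon}{4\delta}|\log\hbar|$. Blair \cite{Bl} bases his long time Van Vleck formula on that theorem, and we know of no later improvement of it.

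For comparison, the constant in front of $|\log\hbar|$ is $\frac1{6\delta}$ for the Gaussian approximation of a single wave packet \cite{CR}, and $\frac1{2\delta}$ for the evolution of observables \cite{BR}. One might hope that the Herman-Kluk expansion reaches the second value. It does not.

\begin{theorem}\label{sharp}
Let $d\ge2$ and $\varepsilon>0$. There is a real potential $W\in\Oc_2$ such that $H^\hbar=H=\frac12|p|^2+W(q)$ satisfies {\rm(\ref{growth})} with $\delta=1$, satisfies $\sup\|H''\|\le1+\varepsilon$, and has the following property. For every $N\ge0$ there are $c_N,T_N>0$ such that
\begin{equation}\label{lower}
\|U(t)-U^{(N)}(t)\|\ge c_N\bigl(\hbar\,\e^{3t}\bigr)^{N+1}\qquad\text{whenever } t\ge T_N,\ \ \hbar\,\e^{3t}\le c_N .
\end{equation}
\end{theorem}

For this Hamiltonian and any $N$, the error therefore tends to $0$ uniformly on $[0,T(\hbar)]$ if and only if $\hbar\e^{3T(\hbar)}\to0$. Since $\varepsilon$ is arbitrary, the constant $\frac13$ is also optimal when $\delta$ is defined as $\sup\|H''\|$.

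The example uses trajectories along which one direction is stretched by $\e^{t/2}$, meets a cubic term of the potential, and is contracted again. The cubic term produces a phase of size $\hbar^{-1}(\sqrt\hbar\,\e^{t/2})^3$, whose square is the parameter in (\ref{upper}). When such refocusing is excluded, the expansion lasts much longer.

\begin{theorem}\label{long}
Let $\chi\in\Oc_0$. Assume that there are $K',\kappa\ge0$ and, for each $z\in\supp\chi$, a matrix $Q=Q(z)$ such that
\begin{equation}\label{dich}
\|F_t(1-Q)F_s^{-1}\|+\|F_sQF_t^{-1}\|\le K'(1+t)^\kappa,\qquad 0\le s\le t .
\end{equation}
Let $a_j^\chi$ be given by the transport equations {\rm(\ref{transport})} with $a_0^\chi=\chi a_0$. Then for $N\ge0$, $t\ge0$ and $\hbar(1+t)^{3+6\kappa}\le1$,
$$
\Bigl\|U(t)\I_0(\chi)-\I_t\Bigl(\sum_{j\le N}\hbar^ja^\chi_j\Bigr)\Bigr\|
\le C_N\bigl(\hbar(1+t)^{3+6\kappa}\bigr)^{N+1}\sup_{0\le s\le t,\ z\in\supp\chi}|a_0(s,z)| .
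$$
\end{theorem}

Here $\I_0(\chi)$ is the anti-Wick quantization of $\chi$, and $\I_0(1)=1$. We always have $|a_0|\le C\e^{d\delta t/2}$. So for any $c$ and $n$ the error is $O(\hbar^n)$ on $0\le t\le c|\log\hbar|$, once $N$ is large enough. Condition (\ref{dich}) holds with $\chi=1$, $\kappa=0$ for uniformly hyperbolic flows, $Q$ being the projection on the unstable space. By \cite{Co} this covers all perturbations, with small Hessian, of a hyperbolic quadratic Hamiltonian. It also holds, with $Q=0$ and $\kappa=1$, on a compact union of regular tori of an integrable system. Other long time descriptions of hyperbolic dynamics are given in \cite{AN,Fa,Ta}.

The transport equations are obtained by the integration by parts of \cite{LS,Ka,SR,Ro}. The main new ingredient is the use of the metric $(F_t^\top F_t)^{1/2}$, the geometric mean of the Euclidean metrics at times $0$ and $t$. Its unit vectors have length $O(\e^{\delta t/2})$ at every intermediate time. This is a pointwise version of the familiar device of cutting the time interval in two, used for instance in \cite{AN}. We show that the metric is temperate as long as $\hbar\e^{3\delta t}\le1$, and deduce an $L^2$ estimate that does not lose the exponentially large factor $\sup|a_0|$. The decomposition into confined pieces used there comes from the Weyl-H\"ormander calculus \cite{Ho,BL}; see \cite{Pr} for the Egorov theorem in that calculus.

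We do not decide whether $\frac13$ is optimal for time independent Hamiltonians in dimension one (compare Remark \ref{dimone}), and we do not treat the phases with variable widths of \cite{Ro}. From now on $t\ge0$; negative times follow by time reversal.

\section{Coherent States and Transport Equations}

We refer to \cite{Fo} for standard facts on coherent states and the metaplectic representation. Let $J(x,\xi)=(\xi,-x)$ and $\sigma(X,X')=JX\cdot X'$, extended bilinearly to $\C^{2d}$. Put $\hat X=(x,-i\hbar\partial_x)$, $\hat T(z)=\exp(\frac i\hbar\sigma(z,\hat X))$ and $\varphi_z=\hat T(z)\varphi_0$, where $\varphi_0(x)=(\pi\hbar)^{-d/4}\e^{-|x|^2/2\hbar}$. Scalar products are antilinear on the left. With $\vartheta=S+\frac12(p\cdot q-p_t\cdot q_t)$ we have
$$
\I_t(a)=(2\pi\hbar)^{-d}\int a(z)E_t(z)\,dz,\qquad E_t(z)=\e^{i\vartheta/\hbar}|\varphi_{z_t}\rangle\langle\varphi_z| .
$$
The Fourier-Bargmann transform is an isometry and $\phi^t$ preserves volume, so
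\begin{equation}\label{crude}
\|\I_t(a)\|\le\sup|a| .
\end{equation}
We have $\partial_v\hat T(z)=\frac i\hbar\bigl(\sigma(v,\hat X-z)+\frac12\sigma(v,z)\bigr)\hat T(z)$. Moreover $\partial_v\vartheta=\frac12\sigma(z_t,F_tv)-\frac12\sigma(z,v)$ and $\partial_t\vartheta=\frac12\sigma(z_t,\dot z_t)-H(t,z_t)$. Hence, for $v\in\C^{2d}$,
\begin{align}
\tfrac\hbar i\,\partial_vE_t&=\sigma(F_tv,\hat X-z_t)E_t-E_t\,\sigma(v,\hat X-z),\label{dz}\\
i\hbar\,\partial_tE_t&=\bigl(H(t,z_t)+\nabla H(t,z_t)\cdot(\hat X-z_t)\bigr)E_t .\label{dt}
\end{align}

Let $L=\{(\alpha,i\alpha):\alpha\in\C^d\}$. Then $\sigma(\ell,\hat X-z)\varphi_z=0$ for $\ell\in L$, and $\langle\varphi_z|\sigma(\ell,\hat X-z)=0$ for $\ell\in\bar L$. Put $\iota\alpha=(\alpha,-i\alpha)$ and $\pi_+(x,\xi)=\frac12(x+i\xi)$. For a symplectic matrix $F$, the matrix $M$ of (\ref{a0}) is $\pi_+F\iota$. With $(e_l)$ the canonical basis of $\R^{2d}$, define
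$$
\Pi=\iota M^{-1}\pi_+F,\qquad V_l=-\Pi F^{-1}Je_l,\qquad P=(F^\top F)^{-1/4}.
$$
Thus $\Pi$ is the projection on $\bar L$ along $F^{-1}L$.

\begin{lemma}\label{lin}
Let $\mu_1^{\pm1},\dots,\mu_d^{\pm1}$ be the singular values of $F$. The matrix $P$ is symplectic, and $F=OP^{-2}$ with $O$ orthogonal. We have $\|M^{-1}\|\le1$ and $|\det M|=\prod_j\frac12(\mu_j+\mu_j^{-1})$. The projection $P^{-1}\Pi P$ is orthogonal, and
$$|V_l|+|FV_l|+|P^{-1}V_l|\le C_d .$$
\end{lemma}
\proof Write $F=O_1\,{\rm diag}(\mu_j,\mu_j^{-1})\,O_2$ with $O_1,O_2$ orthogonal and symplectic. These two matrices preserve $L$ and $\bar L$, so we are reduced to $d=1$ and $F={\rm diag}(\mu,\mu^{-1})$. Then $M=\frac12(\mu+\mu^{-1})$ and $P^{-1}={\rm diag}(\mu^{1/2},\mu^{-1/2})$. The lines $P^{-1}\bar L$ and $P^{-1}F^{-1}L$ are spanned by the orthogonal vectors $(\mu,-i)$ and $(1,i\mu)$. Finally $V_l$ is a bounded multiple of $M^{-1}(1,-i)$. \sq

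Take $F=F_t(z)$ and write $\Pi_t(z)$, $P_t(z)$, $V_l^t(z)$, dropping $t$ when it is fixed. From (\ref{dz}) we get, for all $v\in\C^{2d}$,
\begin{equation}\label{ipp}
\sigma(v,\hat X-z_t)E_t=\tfrac\hbar i\,\partial_{\Pi F^{-1}v}E_t,\qquad
E_t\,\sigma(v,\hat X-z)=-\tfrac\hbar i\,\partial_{(1-\Pi)v}E_t .
\end{equation}
In particular $\hat Y_l:=(\hat X-z_t)_l$ satisfies $\hat Y_lE_t=\frac\hbar i\partial_{V_l}E_t$. We set
$$
\D_lb=a_0^{-1}\dv(a_0b\,V_l),\qquad \Omega_{ll'}=(F_tV_{l'})_l .
$$

\begin{lemma}\label{defect}
Let $n\ge4$ be even, and let $b(t)\in\Oc_0$ be $C^1$ in $t$. Then
$$
(i\hbar\partial_t-\hat H^\hbar)\I_t(a_0b)=\I_t\Bigl(a_0\bigl(i\hbar\partial_tb-\sum_{k\ge1}\hbar^{k+1}\Lc^{(n)}_kb\bigr)\Bigr)+{\cal R},
$$
where the sum is finite and $\|{\cal R}\|\le C_n\hbar^{n/2}\sup_z|a_0b|$, uniformly in $t$. For $n>2k+2$ the operator $\Lc_k^{(n)}=\Lc_k$ does not depend on $n$.

Each $\Lc_k^{(n)}$ is a finite linear combination, with universal coefficients, of products of $n_1$ operators $\D_l$, $n_2$ functions $\Omega_{ll'}$ and one function $\partial^\alpha H_j(t,z_t)$, where $|\alpha|\ge(2-j)_+$ and
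\begin{equation}\label{count}
3n_1+n_2\le6k .
\end{equation}
Equality occurs only for $k=1$, and the corresponding terms add up to
$$\Lc^0b=-\tfrac12\sum_{l,l'}\D_l\D_{l'}\bigl(H''_{ll'}(t,z_t)\,b\bigr).$$
\end{lemma}
\proof We apply all operators to a Schwartz function; this justifies the integrations by parts. For $2j<n$, replace $H_j$ by its Taylor polynomial at $z_t$ of degree $<n-2j$, and discard the rest of $H^\hbar$. The discarded part sends $\varphi_{z_t}$ to $\hbar^{n/2}\hat T(z_t)\Lambda_\hbar u_{t,z}$. Here $\Lambda_\hbar u=\hbar^{-d/4}u(\cdot/\sqrt\hbar)$, and $u_{t,z}$ stays in a bounded subset of ${\cal S}(\R^d)$. Expand $u_{t,z}$ in Hermite functions. The coefficients decay rapidly, uniformly in $(t,z,\hbar)$, and (\ref{crude}) remains true when the outgoing Gaussian is replaced by a normalized Hermite function. This gives the bound on ${\cal R}$.

The quantization of a Taylor monomial is a symmetrized product of the $\hat Y_l$. Since $\partial_{V_{l'}}\hat Y_l=-\Omega_{ll'}$, one integration by parts gives
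\begin{multline*}
\int a_0b\,\hat Y_{l_1}\cdots\hat Y_{l_r}E_t\,dz=i\hbar\int a_0(\D_{l_r}b)\,\hat Y_{l_1}\cdots\hat Y_{l_{r-1}}E_t\,dz\\
-i\hbar\sum_{m<r}\int a_0b\,\Omega_{l_ml_r}\prod_{m'<r,\ m'\ne m}\hat Y_{l_{m'}}\;E_t\,dz .
\end{multline*}
By iteration, the monomial of degree $|\alpha|$ in $\hbar^jH_j$ yields products of the announced form, with $n_1+2n_2=|\alpha|$ and with the factor $\hbar^{k+1}$, where $k+1=j+n_1+n_2$. Note that $2j+|\alpha|\le2k+2$, whence the independence of $n$.

The terms with $j=0$, $|\alpha|\le1$ are cancelled by (\ref{dt}). The only other terms with $k\le0$ are the multiplications by $\hbar H_1(t,z_t)$ and by
$$-\tfrac{i\hbar}2\sum H''_{ll'}\Omega_{ll'}=\tfrac{i\hbar}2\Tr(\Pi F^{-1}\partial_tF)=\tfrac{i\hbar}2\,\partial_t\log\det M_t .$$
They are cancelled by $i\hbar\partial_ta_0$. All remaining terms have $j+n_1+n_2\ge2$. Hence $|\alpha|\ge(2-j)_+$, and $6k-3n_1-n_2=6j+3n_1+5n_2-6\ge0$, with equality only for $(j,n_1,n_2)=(0,2,0)$. \sq

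We can now define the amplitudes. They are $a_j=a_0b_j$, where $b_0=1$ and
\begin{equation}\label{transport}
i\partial_tb_j=\sum_{k=1}^j\Lc_kb_{j-k},\qquad b_j(0)=0\quad(j\ge1).
\end{equation}
For $a_j^\chi$ we take $b_0=\chi$ instead. Let $n\ge2N+4$. Duhamel's formula bounds the error in Theorems \ref{main} and \ref{long} by
\begin{equation}\label{duh}
\int_0^t\Bigl(\sum_{j\le N,\ j+k>N}\hbar^{j+k}\bigl\|\I_s(a_0\Lc^{(n)}_kb_j)\bigr\|+C\hbar^{n/2-1}\sum_{j\le N}\hbar^j\sup_z|a_0b_j|\Bigr)ds .
\end{equation}

\section{Proof of Theorem \ref{main}}

Put $\lambda=\lambda_t=\e^{\delta t/2}$ and $\eta=\eta_t=\sqrt\hbar\,\lambda_t^3$. All constants are independent of $t$, of $\hbar$ and of the points of phase space.

\subsection{Estimates for the amplitudes}

\begin{lemma}\label{mid}
For every $z$ we have
$$\sup_{0\le s\le t}\|F_s(z)P_t(z)\|^2+\int_0^t\|F_s(z)P_t(z)\|^2ds\le C\lambda^2 .$$
The same holds for the inverse matrices.
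\end{lemma}
\proof Let $v$ be a unit eigenvector of $F_t^\top F_t$ with eigenvalue $\mu^2$. Apply (\ref{growth}) from both ends of $[0,t]$:
$$
|F_sP_tv|\le K\min\bigl(\e^{\delta s}\mu^{-1/2},\e^{\delta(t-s)}\mu^{1/2}\bigr)=K\lambda\,\e^{-\delta|s-s_\mu|},\qquad s_\mu=\frac t2+\frac{\log\mu}{2\delta}.
$$
Now sum over an orthonormal eigenbasis. A symplectic matrix has the same norm as its inverse. \sq

Let $\|v\|_{t,z}=\sup_{0\le s\le t}|F_s(z)v|$. We write $b\in\Sigma_t$ if for all $k\ge0$ and all $z$
\begin{equation}\label{symb}
|d^kb(z)[v_1,\dots,v_k]|\le C_k\prod_{m=1}^k\bigl(\lambda_t^2\|v_m\|_{t,z}\bigr),
\end{equation}
with constants independent of all parameters. The class $\Sigma_t$ is stable under products, and $\Sigma_s\subset\Sigma_t$ for $s\le t$. By Lemma \ref{mid}, a derivative at $z$ in a direction $P_t(z)v$, $|v|\le1$, costs a factor $C\lambda^3$.

\begin{lemma}\label{symbols}
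{\rm(i)} If $f\in\Oc_1$ and $s\le t$, then $\lambda^2f\circ\phi^s$ satisfies {\rm(\ref{symb})} for $k\ge1$.

{\rm(ii)} Fix $z_0$ and let $P=P_t(z_0)$. The following functions of $z$ satisfy {\rm(\ref{symb})} at $z=z_0$, uniformly in $z_0$:
$$
\tilde F(z)=(F_t(z_0)P)^{-1}F_t(z)P,\qquad P^{-1}\Pi_t(z)P,\qquad P^{-1}V^t_l(z),\qquad\log\frac{a_0(t,z)}{a_0(t,z_0)} .
$$

{\rm(iii)} $\Omega_{ll'}\in\lambda\Sigma_t$, and $\D_l$ maps $\Sigma_t$ into $\lambda^3\Sigma_t$.
\end{lemma}
\proof (i) We claim that $y_s=d^k\phi^s[v_1,\dots,v_k]$ satisfies $|y_s|\le C\lambda^{2k-2}\prod\|v_m\|_{t,z}$ for $s\leq t$. For $k=1$ this is the definition of the norm. For $k\ge2$ we have $\dot y=JH''y+r$ and $y_0=0$. Each term of $r$ is a bounded multilinear expression in at least two derivatives of $\phi^s$, of total order $k$. By induction $|r|\le C\lambda^{2k-4}\prod\|v_m\|_{t,z}$. Since $\int_0^s\e^{\delta(s-s')}ds'\le\lambda^2/\delta$, the claim follows. The chain rule gives (i).

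(ii) The matrix $\tilde F_s(z)=(F_s(z_0)P)^{-1}F_s(z)P$ solves $\partial_s\tilde F_s=N_s\tilde F_s$, $\tilde F_0=1$, where
$$
N_s(z)=(F_s(z_0)P)^{-1}J\bigl(H''(s,\phi^sz)-H''(s,\phi^sz_0)\bigr)F_s(z_0)P .
$$
We have $N_s(z_0)=0$. By (i) and Lemma \ref{mid},
$$\int_0^t\|d^kN_s(z_0)[v_1,\dots,v_k]\|\,ds\le C\prod(\lambda^2\|v_m\|_{t,z_0}).$$
Differentiating the equation at $z_0$ gives the estimates for $\tilde F=\tilde F_t$, by induction on $k$.

Let $\Pi^0=P^{-1}\Pi_t(z_0)P$, an orthogonal projection by Lemma \ref{lin}. Let $R(z)$ be the restriction of $\Pi^0\tilde F(z)$ to the range of $\Pi^0$. It is the matrix $M_t(z_0)^{-1}M_t(z)$, transported to this range by $P^{-1}\iota$. So $R(z_0)=1$ and
$$
P^{-1}\Pi_tP=R^{-1}\Pi^0\tilde F,\qquad P^{-1}V_l(z)=R(z)^{-1}P^{-1}V_l(z_0),\qquad\frac{\det M_t(z)}{\det M_t(z_0)}=\det R(z).
$$
The estimates now follow from those on $\tilde F$ and from Lemma \ref{lin}. For the term $\int_0^tH_1$ in $\log a_0$, use (i) and $t\le\lambda^2/\delta$.

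(iii) At a given $z_0$ write $F_tV_l=(F_t(z_0)P)\,\tilde F\,(P^{-1}V_l)$ and $\dv(fV_l)=\sum_m\partial_{Pe_m}\bigl(f\,(P^{-1}V_l)_m\bigr)$. Then apply (ii) and Lemma \ref{mid}. \sq

By (\ref{count}), $\Lc_k^{(n)}$ maps $\Sigma_t$ into $\lambda^{6k}\Sigma_t$. The terms other than $\Lc^0$ map it into $\lambda^{6k-1}\Sigma_t$. Since $\int_0^t\lambda_s^{6j}ds\le C\lambda_t^{6j}$ for $j\ge1$, induction in (\ref{transport}) gives
\begin{equation}\label{bj}
b_j(t),\ \partial_tb_j(t)\in\lambda_t^{6j}\,\Sigma_t .
\end{equation}
This contains the first assertion of Theorem \ref{main}.

\subsection{An $L^2$ estimate without loss}

In this subsection $t$ is fixed and $\eta\le1$. We write $\phi=\phi^t$ and
$$
P_w=P_t(w),\quad P'_w=F_t(w)P_w,\quad Z_w(z)=\hbar^{-1/2}P_w^{-1}(z-w),\quad\rho(w,z)=\langle Z_w(z)\rangle,
$$
where $\langle Z\rangle=(1+|Z|^2)^{1/2}$. Let $\hat R[P]$ be a metaplectic operator with $\hat R[P]^{-1}\hat X\hat R[P]=P\hat X$. The squeezed states adapted to the flow are
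$$
\psi_{w,Y}=\hat T(w)\hat R[P_w]\varphi_{\sqrt\hbar Y},\qquad\psi'_{w,Y}=\hat T(\phi w)\hat R[P'_w]\varphi_{\sqrt\hbar Y},\qquad w,Y\in\R^{2d}.
$$

\begin{proposition}\label{L2}
If $b\in\Sigma_t$ and $\eta\le1$, then $\|\I_t(a_0b)\|\le C$. Moreover, for every $z_0$,
\begin{equation}\label{loc}
\bigl\|\I_t\bigl(a_0(b-b(z_0))\bigr)\psi_{z_0,0}\bigr\|\le C\eta .
\end{equation}
\end{proposition}

The proof rests on three lemmas. The first one says that the metric is temperate.

\begin{lemma}\label{temp}
For all $w,z$ we have $\|P_w^{-1}P_z\|+\|{P'_w}^{-1}P'_z\|\le C\rho(w,z)^2$. The same holds for the inverse matrices.
\end{lemma}
\proof Let $\rho=\rho(w,z)$, $y_s=\phi^sz-\phi^sw$ and $m(s)=\sup_{s'\le s}|y_{s'}|$. We have $\dot y=JH''(s,\phi^sw)y+O(|y|^2)$. So (\ref{growth}) and Lemma \ref{mid} give
$$
m(s)\le r+C_1\e^{\delta s}m(s)^2,\qquad r=C_1\sqrt\hbar\,\lambda\rho,\qquad m(0)\le r .
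$$
Define $s_*\in\R$ by $8C_1r\e^{\delta s_*}=1$. By continuity, $m(s)\le2r$ as long as $s\le\max(s_*,0)$. After that time we use the global Lipschitz bound for the flow which follows from (\ref{growth}). If $s_*<t$ it gives $m(t)\le2Kr\e^{\delta(t-s_*)}=16KC_1\lambda^2r^2$. In all cases
$$\lambda^2m(t)\le C(\eta\rho+\eta^2\rho^2)\le C\rho^2 .$$

Now let $\Gamma_s=(F_s(w)P_w)^{-1}F_s(z)P_z$. Then
$$\partial_s\Gamma_s=(F_s(w)P_w)^{-1}J\bigl(H''(s,\phi^sz)-H''(s,\phi^sw)\bigr)F_s(z)P_z .$$
Lemma \ref{mid}, applied at both points, gives $\|\Gamma_t-\Gamma_0\|\le C\lambda^2m(t)\le C\rho^2$. On the other hand $\Gamma_0=P_w^{-1}P_z$ and $\Gamma_t=P_wO_w^{-1}O_zP_z^{-1}$, with $O_w,O_z$ as in Lemma \ref{lin}. Therefore $\Tr(\Gamma_0^\top\Gamma_t)=\Tr(O_w^{-1}O_z)\le2d$, and
$$
\Tr(\Gamma_0^\top\Gamma_0)\le2d+C\|\Gamma_0\|\rho^2 .
$$
So $\Gamma_0$ and $\Gamma_t={P_w'}^{-1}P_z'$ are $O(\rho^2)$. Both are symplectic. \sq

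\begin{lemma}\label{bessel}
For every $n$,
\begin{equation}\label{gram}
|\langle\psi_{w,Y},\psi_{z,Y'}\rangle|\le C_n\bigl(\langle Y\rangle\langle Y'\rangle\bigr)^{3n}\rho(w,z)^{-n}.
\end{equation}
For $u\in L^2(\R^d)$,
\begin{equation}\label{bes}
\hbar^{-d}\int\bigl(|\langle\psi_{w,Y},u\rangle|^2+|\langle\psi'_{w,Y},u\rangle|^2\bigr)dw\le C\langle Y\rangle^{12d+6}\|u\|^2 .
\end{equation}
\end{lemma}
\proof In terms of Wigner functions,
$$
|\langle\psi_{w,Y},\psi_{z,Y'}\rangle|^2=\Bigl(\frac2{\pi\hbar}\Bigr)^d\int\e^{-|Z_w(X)-Y|^2-|Z_z(X)-Y'|^2}dX .
$$
For every $X$, Lemma \ref{temp} gives
$$|Z_w(z)|\le|Z_w(X)|+\|P_w^{-1}P_X\|\,\|P_X^{-1}P_z\|\,|Z_z(X)|\le C\rho(w,X)^2\rho(z,X)^3 ,$$
and (\ref{gram}) follows. Since $\det P_w=1$, we have $\int\rho(w,z)^{-2d-1}dz=C\hbar^d$. The Schur test for the Hermitian kernel $\langle\psi_{w,Y},\psi_{z,Y}\rangle$ then proves (\ref{bes}) for $\psi_{w,Y}$.

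The flow run backwards from time $t$ satisfies the same hypotheses, and its matrix $P$ at the point $\phi w$ is $P'_wO_w^{-1}$. For that flow Lemma \ref{temp} reads $\|{P_w'}^{-1}P'_z\|\le C\langle\hbar^{-1/2}{P'_w}^{-1}(\phi z-\phi w)\rangle^2$. As $\phi$ preserves volume, the same argument applies to $\psi'_{w,Y}$. \sq

Let ${\cal B}_w=\{z:|Z_w(z)|\le1\}$. Denote by $|f|_{w,k}$ the $C^k$ norm of $f$ on ${\cal B}_w$ in the coordinates $Z=Z_w(z)$.

\begin{lemma}\label{conf}
If $f$ is smooth and supported in ${\cal B}_w$, then for every $n$
$$
|\langle\psi'_{w,Y'},\I_t(a_0f)\psi_{w,Y}\rangle|\le C_n\langle Y\rangle^{-n}\langle Y'\rangle^{-n}|f|_{w,2n}.
$$
\end{lemma}
\proof On ${\cal B}_w$ consider the following functions of $Z$:
$$
\tilde\phi=\hbar^{-1/2}{P'_w}^{-1}(\phi z-\phi w),\quad\tilde F=\partial_Z\tilde\phi={P'_w}^{-1}F_t(z)P_w,\quad\tilde\Pi=P_w^{-1}\Pi_t(z)P_w,
$$
and $\log(a_0(z)/a_0(w))$. They are bounded with all their derivatives. Indeed, at any $z_0\in{\cal B}_w$, Lemma \ref{temp} allows us to replace $P_w,P'_w$ by $P_{z_0},P'_{z_0}$ at the cost of bounded constant matrices. Then Lemma \ref{symbols}(ii) applies, and each $Z$-derivative costs $C\sqrt\hbar\lambda^3\le C$. The functions $\tilde\phi$ and $\log(a_0(z)/a_0(w))$ vanish at $Z=0$, so they are bounded too.

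Consider first $n=0$. Let $\mu_j^{\pm1}$ be the singular values of $F_t(w)$. Both $P_w$ and $P'_w$ have the singular values $\mu_j^{\pm1/2}$. The Gaussian overlap formula gives, for all $X$ and $Y$,
$$
|\langle\varphi_X,\psi_{w,Y}\rangle|^2,\ |\langle\varphi_X,\psi'_{w,Y}\rangle|^2\le2^d\det(1+P_w^2)^{-1/2}=\prod_j\frac2{\mu_j^{1/2}+\mu_j^{-1/2}} .
$$
By Lemma \ref{lin}, $|a_0(z)|\le C|a_0(w)|\le C\prod_j(\mu_j^{1/2}+\mu_j^{-1/2})$ on ${\cal B}_w$. These two products compensate each other, and ${\cal B}_w$ has volume $C\hbar^d$. This proves the case $n=0$.

Next let $\ell\in\C^{2d}$, $|\ell|=1$. By (\ref{ipp}) and an integration by parts,
\begin{align*}
\I_t(a_0f)\;\hbar^{-1/2}\sigma(P_w\ell,\hat X-w)&=\I_t(a_0\,{\cal N}f),\\
\hbar^{-1/2}\sigma(P'_w\ell,\hat X-\phi w)\;\I_t(a_0f)&=\I_t(a_0\,{\cal N}'f),
\end{align*}
where
\begin{align*}
{\cal N}f&=\sigma(\ell,Z)f-ia_0^{-1}\dv_Z\bigl(a_0f(1-\tilde\Pi)\ell\bigr),\\
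{\cal N}'f&=\sigma(\ell,\tilde\phi)f+ia_0^{-1}\dv_Z\bigl(a_0f\,\tilde\Pi\tilde F^{-1}\ell\bigr).
\end{align*}
These are first order operators whose coefficients are bounded with all derivatives. For $\ell\in L$, the state $\psi_{w,Y}$ is an eigenvector of $\hbar^{-1/2}\sigma(P_w\ell,\hat X-w)$ with eigenvalue $\sigma(\ell,Y)$. We can choose $\ell$ so that $|\sigma(\ell,Y)|=|Y|/\sqrt2$. The same is true on the left for $\psi'_{w,Y'}$, with $\ell\in\bar L$. Apply each identity at most $n$ times and use the case $n=0$. \sq

\noindent{\bf Proof of Proposition \ref{L2}.} Take a smooth $\theta\ge0$, supported in $|Z|\le1$ and equal to $1$ for $|Z|\le\frac12$. Put $\Theta(z)=\hbar^{-d}\int\theta(Z_w(z))dw$. By Lemma \ref{temp}, the inequality $|Z_z(w)|\le c$, with $c$ small, implies $|Z_w(z)|\le\frac12$. Also $|Z_w(z)|\le1$ implies that $|Z_z(w)|$ and $\|P_w^{-1}P_z\|$ are bounded. Hence $\Theta\ge c'>0$ and $|\Theta|_{w,k}\le C_k$. The functions $\theta_w=\theta(Z_w)/\Theta$ therefore satisfy
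$$\hbar^{-d}\int\theta_w\,dw=1,\qquad\supp\theta_w\subset{\cal B}_w,\qquad|\theta_w|_{w,k}\le C_k .$$
For each $w$ we have $(2\pi)^{-d}\int|\psi_{w,Y}\rangle\langle\psi_{w,Y}|dY=1$, and likewise for $\psi'$. Insert these identities on both sides of $\I_t(a_0b\theta_w)$. Lemma \ref{conf} gives
\begin{equation}\label{sum}
|\langle u',\I_t(a_0b)u\rangle|\le\frac{C_n}{\hbar^{d}}\iiint|b|_{w,2n}\,\frac{|\langle u',\psi'_{w,Y'}\rangle|\,|\langle\psi_{w,Y},u\rangle|}{\langle Y\rangle^n\langle Y'\rangle^n}\,dw\,dY\,dY' .
\end{equation}
If $b\in\Sigma_t$, then $|b|_{w,2n}\le C$. The Cauchy-Schwarz inequality in $w$ and (\ref{bes}) prove the first assertion, for $n$ large.

For (\ref{loc}), note that the $Z$-derivatives of $b$ of order $\ge1$ are $O(\eta)$ on ${\cal B}_w$. Integrating $db$ along the segment $[z_0,z]$ and using Lemma \ref{temp}, we get $|b(z)-b(z_0)|\le C\eta\rho(z_0,z)^3$. On ${\cal B}_w$ we have $\rho(z_0,z)\le C\rho(z_0,w)^2$. Thus $|b-b(z_0)|_{w,2n}\le C\eta\rho(z_0,w)^6$. Now use (\ref{sum}) for $b-b(z_0)$, with $u=\psi_{z_0,0}$ and $n$ large. Bound $|\langle u',\psi'_{w,Y'}\rangle|$ by $\|u'\|$, and apply (\ref{gram}) with exponent $2d+7$. \sq

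\subsection{Error estimates}

Suppose that $\eta_t\le1$ and let $s\le t$. By (\ref{bj}), $\Lc_k^{(n)}b_j\in\lambda_s^{6(j+k)}\Sigma_s$. So by Proposition \ref{L2} the first sum in (\ref{duh}) is $O(\eta_s^{2N+2})$. In the second sum $\hbar^j|b_j|\le C$ and $|a_0|\le C\lambda_s^d\le C\hbar^{-d/6}$. If $n/2\ge N+2+d/6$, this term is $O(\hbar^{N+1})$. Finally
$$\int_0^t\eta_s^{2N+2}ds\le C\eta_t^{2N+2}=C(\hbar\e^{3\delta t})^{N+1}.$$
Theorem \ref{main} is proved. \sq

\begin{remark}\label{unique}\rm
By (\ref{loc}), and (\ref{upper}) for $N=0$, every $b\in\Sigma_t$ satisfies
\begin{equation}\label{below}
\|\I_t(a_0b)\|\ge|b(z_0)|-C\eta,\qquad z_0\in\R^{2d},\ \eta\le1 .
\end{equation}
For fixed $t$ and $a\in\Oc_0$ it follows that $\|\I_t(a)\|\to0$ only if $a=0$. So the amplitudes of a Herman-Kluk expansion are unique.
\end{remark}

\section{Optimality. Proof of Theorem \ref{sharp}}

\subsection{The potential}

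Let $\omega_0\in C_0^\infty(\R;[0,1])$ be equal to $1$ on a long interval $[0,R]$. The bottom of the spectrum of $-\partial_s^2+1-c\,\omega_0(s^2/2)$ is continuous in $c$. It equals $1$ for $c=0$ and is negative for $c=2$, so it vanishes for some $c\in]0,2[$. Put $\omega=c\,\omega_0$, and choose $s_0$ so that $\omega$ vanishes on $[s_0^2/2,\infty[$. The ground state $h$ is even and positive. After normalization,
\begin{equation}\label{jacobi}
h''=\bigl(1-\omega(s^2/2)\bigr)h,\qquad h(s)=\e^{-|s|}\quad\text{for }|s|\ge s_0 .
\end{equation}
Choose a real $f\in C_0^\infty(\R)$ with
$$f(0)=f'(0)=0,\qquad f''(0)=1,\qquad f'''(0)\ne0,\qquad-\varepsilon/4\le f''\le1+\varepsilon/4 .$$
For this, start from a convex function of linear growth and cut it off at a large scale. Write $q=(x,y,q')\in\R\times\R\times\R^{d-2}$, and for a large constant $g$ set
$$
W(q)=-\tfrac12x^2-gy+\omega(y/g)f(x).
$$
We have $|\partial_x^2W|\le1+\varepsilon/2$, and the other second derivatives are $O(1/g)$. So $\|H''\|\le1+\varepsilon$ for $g$ large. Moreover $\ddot y\ge g/2$ on every trajectory. Hence the total time spent in $\{y/g\in\supp\omega\}$ is bounded uniformly. Outside this set $\|H''\|=1$, and Gronwall's lemma gives (\ref{growth}) with $\delta=1$.

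Let $\xi$ be the momentum dual to $x$, and let $\gamma(s)$ be the trajectory $q(s)=(0,gs^2/2,0)$. For large $T$ put $z^T=\gamma(-T/2)$ and $\lambda=\lambda_T=\e^{T/2}$. We shall prove that for some $\nu\ne0$
\begin{equation}\label{limit}
\lim_{T\to\infty}\e^{-3jT}b_j(T,z^T)=\beta_j\nu^{2j},\qquad\beta_j=\prod_{m=0}^{j-1}\frac{(6m+1)(6m+5)}{48(m+1)}>0 .
\end{equation}
This implies the theorem. Indeed, Theorem \ref{main} at order $N+1$ gives
$$U(T)-U^{(N)}(T)=\eta_T^{2N+2}\,\I_T(a_0b)+O(\eta_T^{2N+4}),$$
with $b=\lambda^{-6(N+1)}b_{N+1}(T)\in\Sigma_T$. Then (\ref{below}) at $z_0=z^T$ and (\ref{limit}) give (\ref{lower}).

\subsection{The flow near $z^T$}

Put $s=t-T/2$ and $\tau=T-t$. Along $\gamma$ the linearized flow is a direct sum. In the $(x,\xi)$ plane it is given by the differential equation in (\ref{jacobi}), and in the other variables it is the free flow.

Let $h_1$ be the solution of that equation which equals $-\e^{-s}$ for $s\le-s_0$. The Wronskian of $h$ and $h_1$ is $2$, so $h_1=\e^s+c_1\e^{-s}$ for $s\ge s_0$, with a constant $c_1$. In the $(x,\xi)$ plane let $e_\pm=(\pm1,1)/\sqrt2$. Then
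$$
F_t(z^T)e_+=\frac\lambda{\sqrt2}\bigl(h(s),h'(s)\bigr),\qquad F_t(z^T)e_-=\frac1{\lambda\sqrt2}\bigl(h_1(s),h_1'(s)\bigr).
$$
In particular
\begin{equation}\label{Fb}
\sup_{0\le t\le T}\|F_t(z^T)\|\le C\lambda .
\end{equation}
In this plane we use the basis $(e_+,e_-)$ at the initial point, with coordinates $(u,v)$, and the basis $(-e_-,e_+)$ at the final point, with coordinates $(u',v')$. Both are rotations of the canonical basis, so $L$ and the formula for $\Lc^0$ are unchanged. We have $\frac12(\xi^2-x^2)=-u'v'$. For fixed $\tau$, the $(x,\xi)$ block of $F_t(z^T)$ becomes ${\rm diag}(\e^\tau,\e^{-\tau})+O(\lambda^{-2})$.

Define $\tilde\phi_t$ by
$$\phi^t(z^T+\lambda^{-3}Z)=\gamma(s)+\lambda^{-3}F_t(z^T)\tilde\phi_t(Z).$$
It is the flow of the Hamiltonian $\lambda^6R_s(\lambda^{-3}F_t(z^T)Z)$, where $R_s$ is the remainder after the second order Taylor polynomial of $H$ at $\gamma(s)$. Let $Z$ stay in a bounded set and let $T$ be large. By (\ref{Fb}) this Hamiltonian vanishes for $|s|\ge s_0+1$. For $|s|\le s_0+1$ we have $\lambda^{-1}F_t(z^T)Z=2^{-1/2}u\,(h(s),h'(s))+O(T/\lambda)$, so the Hamiltonian equals
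$$
\tfrac16f'''(0)\,\omega(s^2/2)\bigl(2^{-1/2}h(s)u\bigr)^3+O(T/\lambda).
$$
Here and below the errors are locally uniform in $Z$, with all derivatives. Hence for $s\ge s_0+1$ the map $\tilde\phi_t$ is, up to $O(T/\lambda)$, the shear $v\mapsto v+\nu u^2$, where
$$
\nu=-2^{-5/2}f'''(0)\int\omega(s^2/2)h(s)^3ds\ne0 .
$$
For fixed $\tau$ we obtain, at the point $z^T+\lambda^{-3}Z$,
\begin{align*}
F_t&=\begin{pmatrix}\e^\tau&0\\2\nu u\,\e^{-\tau}&\e^{-\tau}\end{pmatrix}\oplus(\text{free flow})+O(T^2/\lambda),\\
M_t&=\e^{-\tau}\zeta\oplus(1-it/2)\,{\rm Id}_{d-1}+O(T^2/\lambda),\qquad\zeta=\tfrac12(1+\e^{2\tau})+i\nu u .
\end{align*}

\subsection{The limit of the transport equations}

Fix $\tau$ and let $T\to\infty$. Since $\|M_t^{-1}\|\le1$, we get $M_t^{-1}\to\e^\tau\zeta^{-1}\oplus0$ and $d_Z\log a_0\to\frac12d\log\zeta$. Put $\partial=\partial_u-i\partial_v$. The fields $V_l=-\iota M_t^{-1}\pi_+Je_l$ attached to $u'$ and $v'$ tend to $\frac i2\e^\tau\zeta^{-1}\partial$ and $-\frac12\e^\tau\zeta^{-1}\partial$. The other ones tend to $0$. The Hessian of $H$ is constant near $\gamma(s)$, and its $(x,\xi)$ block is that of $-u'v'$. So, in the variable $Z$, the coefficients of $\lambda^{-6}\Lc^0$ converge with all derivatives to those of
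$$
\Lc^\infty=-\tfrac i4\,\e^{2\tau}\,\zeta^{-1/2}\,\partial\,\zeta^{-1}\,\partial\,\zeta^{-1/2}.
$$
Let $\tilde b_j(\tau,Z)=\lambda^{-6j}b_j(T-\tau,z^T+\lambda^{-3}Z)$. We claim that, for each $\tau\geq0$, all Taylor coefficients of $\tilde b_j$ at $Z=0$ converge to those of $\beta_j\nu^{2j}\zeta^{-3j}$.

This is clear for $j=0$; assume it for $j$. By (\ref{bj}) and (\ref{Fb}), each Taylor coefficient of $\partial_\tau\tilde b_{j+1}$ is $O(\e^{-3(j+1)\tau})$, uniformly in $T$. In (\ref{transport}) the terms other than $\Lc^0b_j$ are smaller by a factor $\lambda_t^{-1}$, so they disappear in the limit. Also $\tilde b_{j+1}=0$ at $\tau=T$. By dominated convergence, the Taylor coefficients of $\tilde b_{j+1}$ tend to those of
\begin{align*}
-i\beta_j\nu^{2j}\int_\tau^\infty\Lc^\infty\zeta^{-3j}\,d\tau'
&=\tfrac14\beta_j\nu^{2j+2}\bigl(3j+\tfrac12\bigr)\bigl(3j+\tfrac52\bigr)\int_\tau^\infty\zeta^{-3j-4}\e^{2\tau'}d\tau'\\
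&=\beta_{j+1}\nu^{2j+2}\zeta^{-3j-3}.
\end{align*}
We used $\partial\zeta=i\nu$ and $\partial_\tau\zeta=\e^{2\tau}$. The claim follows. At $\tau=0$, $Z=0$ we have $\zeta=1$, which gives (\ref{limit}) and Theorem \ref{sharp}. \sq

\begin{remark}\label{dimone}\rm
For $d=1$ take the time dependent potential $-\frac12x^2+\omega(s^2/2)f(x)$, and propagate from time $s=-T/2$ to time $s=T/2$. The same proof, without the variables $y$ and $q'$, gives the lower bound $c_N(\hbar\e^{3T})^{N+1}$. So Theorem \ref{main}, whose constants do not depend on the initial time, is optimal in every dimension.
\end{remark}

\section{Beyond the Ehrenfest Time. Proof of Theorem \ref{long}}

We prove the estimate at time $T$. Put $m=(1+T)^\kappa$ and $\Xi=(1+T)m^3$. For $0\le s,r\le t\le T$, define the Green matrix
$$
G_t(s,r)=F_s\bigl(1_{s>r}-\Pi_t\bigr)F_r^{-1}.
$$
Note that $F_sV_l^t=G_t(s,t)Je_l$.

\begin{lemma}\label{green}
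On $\supp\chi$ we have $|F_sV_l^t|\le Cm$ and $\|G_t(s,r)\|\le Cm^2$.
\end{lemma}
\proof Write $F_sV_l^t=F_s(1-Q)V_l^t+F_sQF_t^{-1}(F_tV_l^t)$. The first bound follows from (\ref{dich}) and Lemma \ref{lin}. It also settles the case $r=t$ of the second one.

For $r<t$ let $y(s)=G_t(s,r)u$, $|u|=1$. This function solves the linearized equation, with a jump $u$ at $s=r$, and $y(0)\in\bar L$, $y(t)\in L$. The form $i\sigma(y,\bar y)$ is constant on each side of the jump. It equals $|y|^2$ on $\bar L$ and $-|y|^2$ on $L$. Therefore $|y(0)|^2+|y(t)|^2\le2\sup|y|$. On the other hand
$$
y(s)=F_s(1_{s>r}-Q)F_r^{-1}u+F_s(1-Q)y(0)+F_sQF_t^{-1}y(t).
$$
So $\sup|y|\le Cm(1+\sup|y|^{1/2})$, which gives $\sup|y|\le Cm^2$. \sq

Let ${\cal H}_\varrho(v)=J\,dH''(\varrho,z_\varrho)[F_\varrho v]$. Differentiation of the linearized equation gives $F_s^{-1}\partial_vF_s=\int_0^sF_\varrho^{-1}{\cal H}_\varrho(v)F_\varrho\,d\varrho$. Moreover $\partial_v\Pi_t=\Pi_t(F_t^{-1}\partial_vF_t)(1-\Pi_t)$. From these two formulas we get
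\begin{align}
\partial_vG_t(s,r)&=\int_0^tG_t(s,\varrho)\,{\cal H}_\varrho(v)\,G_t(\varrho,r)\,d\varrho,\label{dG}\\
\dv V^t_l&=-\partial_{V^t_l}\log\det M_t=\int_0^t\Tr\bigl(G_t(\varrho,\varrho){\cal H}_\varrho(V^t_l)\bigr)d\varrho .\label{div}
\end{align}
For the divergence, apply (\ref{dG}) to $V_l^t=G_t(0,t)Je_l$. Then use the symmetry of the third derivative of $H$ and the identity $F_\varrho G_t(0,\varrho)=G_t(\varrho,\varrho)$.

We regard the $V_l^t$ as derivations. Write $f\in{\cal A}_t$ if, with constants independent of all the times,
$$
|V_{l_n}^{t_n}\cdots V_{l_1}^{t_1}f|\le C_n\Xi^n\quad\text{on }\supp\chi,\qquad n\ge0,\quad t\le t_1\le\dots\le t_n\le T .
$$
These classes increase with $t$ and are stable under products, and $V_l^t$ maps ${\cal A}_t$ into $\Xi{\cal A}_t$. Call {\it elementary of time $t$} the following functions, where $s,r\le t'\le t$:
\begin{itemize}
\item $\partial^\alpha\chi(z)$, and $\partial^\alpha H_j(s,z_s)$ with $|\alpha|\ge(2-j)_+$;
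\item the entries of $m^{-2}G_{t'}(s,r)$ and of $m^{-1}F_sV_l^{t'}$.
\end{itemize}
They are bounded on $\supp\chi$ by Lemma \ref{green}. Apply $\Xi^{-1}V_l^{t_1}$, with $t_1\ge t$, to one of them. By the chain rule and (\ref{dG}), the result is a finite sum of products of elementary functions of time $t_1$. These products have bounded coefficients, or are integrated in $\varrho$ against a measure of bounded mass. By induction on $n$ and the Leibniz rule, all elementary functions of time $t$ belong to ${\cal A}_t$.

In particular $\Omega_{ll'}\in m{\cal A}_t$. By (\ref{a0}) and (\ref{div}), the operator $\D_l=V_l+\dv V_l+(V_l\log a_0)$ maps ${\cal A}_t$ into $\Xi{\cal A}_t$. Since $m\le\Xi^{1/3}$, (\ref{count}) shows that $\Lc_k^{(n)}$ maps ${\cal A}_t$ into $\Xi^{2k}{\cal A}_t$. The transport equations with $b_0=\chi$ now give
$$
b_j(t)\in\bigl((1+T)\Xi^2\bigr)^j{\cal A}_t,\qquad\supp b_j\subset\supp\chi .
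$$
Insert this in (\ref{duh}) with $n=2N+4$, and use (\ref{crude}). In the first sum $k\ge1$, so the factor $T$ from the time integral is absorbed. The error is at most $C(\hbar(1+T)\Xi^2)^{N+1}\sup|a_0|$, the supremum being over $[0,T]\times\supp\chi$. Since $(1+T)\Xi^2=(1+T)^{3+6\kappa}$, Theorem \ref{long} is proved. \sq

\end{document}
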